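\documentclass[reprint,a4paper,twocolumn,nofootinbib,amsmath,amssymb,prd]{revtex4-1}
\usepackage{hyperref,slashed}

\newcommand{\neff}{n_{\rm eff}}
\newcommand{\as}{\alpha_s}
\newcommand{\dd}{{\rm d}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ab}[1]{\langle #1\rangle}

\begin{document}

\title{New colored matter and the ratio of 3- to 2-jet cross sections\\ beyond the running-coupling approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Decay-independent limits on new colored particles have been obtained by assuming that their loops rescale the jet ratio $R_{32}$ as they rescale $\as(p_T)$. We replace this assumption by a one-loop calculation, which we give in closed form for any mass in the four-quark channels. The coefficient of the mass logarithm is not one. It is the difference between the mean numbers of external quarks in 3- and 2-jet events, and gluon emission does not contribute to it. For central dijets with a soft third jet, in the dominant channels, we prove that $R_{32}$ decreases for all masses and parton distributions, and we bound the decrease. We then construct a 3- to 2-jet ratio at large rapidity separation which is free of parton distributions and measures exactly the vacuum polarization of new fermions.
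\end{abstract}

\maketitle

\section{Introduction}

Jet data from the Large Hadron Collider now yield determinations of the strong coupling at nominal scales of several TeV~\cite{ATLAS,Ahmadova}. An early step was the CMS measurement of $R_{32}$, the ratio of the inclusive 3- and 2-jet cross sections~\cite{CMS}. Becciolini, Gillioz, Nardecchia, Sannino and Spannowsky~\cite{BGNSS} proposed to read it as a search for colored particles that does not depend on how they decay, and found limits ranging from 280~GeV for a gluino to 620~GeV for a color decuplet. They stressed two open problems: the scale probed by $R_{32}$ was not understood, and the massive loops had not been computed for three jets. Llorente and Nachman~\cite{LN} later carried out a full fit to transverse energy-energy correlations and reached about 300~GeV for a gluino. Both analyses describe the new particles by a modified $\as$ at the scale of the leading jets.

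In this paper we address both problems, to first order in the loops of the new particles. We obtain four results.
\begin{enumerate}
\item The correction to all 3-jet channels with four quarks, which dominate at the highest $p_T$, in closed form for any mass and representation, eqs.~\eqref{eq:M1} and~\eqref{eq:delta3}.
\item The coefficient of $\ln(p_T/m)$ in $R_{32}$ for all channels, eq.~\eqref{eq:kappa}. The logarithm on which the earlier limits rest cancels against a factor associated with the additional outgoing gluon.
\item A two-sided bound on the shift of $R_{32}$ for a soft third jet, eq.~\eqref{eq:bound}. It holds for any parton distribution functions (PDFs), and the sign is opposite to the one assumed so far.
\item A redefined ratio whose shift is exactly a difference of vacuum polarizations at two measured scales, eq.~\eqref{eq:Rtilde}.
\end{enumerate}
We perform no fit and claim no new mass limit. Our results remove the theoretical basis of the existing limits from jet ratios, and give an observable for which such a limit can be derived.

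Several earlier works are close to ours. Kaplan and Schwartz~\cite{KS} set limits from $e^+e^-$ event shapes, which we do not question. Gehrmann and Malaescu~\cite{GM} argued qualitatively that $R_{32}$ tests the running near the transverse momentum of the third jet. Ellis and Ross~\cite{ER} computed sparticle loops for two jets, and noted that their logarithms are not only those of the running coupling. The small-mass logarithms of general one-loop amplitudes are known~\cite{CDT}, as are the massless four-quark one-gluon amplitudes~\cite{KST} and the massive loop in the three-gluon vertex~\cite{DOS,BB}. Fadin, Fiore and Quartarolo~\cite{FFQ} obtained the massive quark loop for gluon emission in the multi-Regge limit. To our knowledge the four results above have not appeared before.

Section~\ref{sec:obs} defines the observable and the framework. The loop corrections are derived in Section~\ref{sec:np}. Section~\ref{sec:bounds} contains the bound and the new ratio, and we conclude in Section~\ref{sec:concl}.

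\section{The $R_{32}$ observable}
\label{sec:obs}

With $p_T$ the mean transverse momentum of the two leading jets,
\begin{equation}
R_{32}(p_T)=\frac{\dd\sigma^{n_j\ge3}/\dd p_T}{\dd\sigma^{n_j\ge2}/\dd p_T}.
\end{equation}
CMS uses jets of radius $R=0.7$, with transverse momentum above 150~GeV and rapidity $|y|<2.5$~\cite{CMS}.

We add scalars or fermions $X$ of mass $m$ and Dynkin index $T_X$, whose non-gauge couplings are negligible in loops. As in~\cite{BGNSS,LN}, only quarks and gluons are counted as jets. This case is realized when $X$ decays invisibly, for instance to a nearly degenerate neutral state. Real production of $X\bar X$ with $n$ jets is then of relative order $\as^2$ in the $n$-jet rate, and the loops are the complete effect at relative order $\as$. A decay-independent limit must hold in this case in particular.

We subtract the $X$ loops at zero momentum~\cite{CWZ}. The coupling and the PDFs are then those of the Standard Model (SM), and external gluons receive no correction. Internal gluon propagators are multiplied by $1+\Pi(t)$. For a Dirac fermion and a complex scalar,
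\begin{gather}
\Pi_F=8c\int_0^1\!\dd x\,w\,\ell(t),\quad
\Pi_S=c\int_0^1\!\dd x\,(1-4w)\,\ell(t),\nonumber\\
c=\frac{\as T_X}{4\pi},\quad w=x(1-x),\quad
\ell(t)=\ln\Big(1-\frac{wt}{m^2}\Big).
\label{eq:Pi}
\end{gather}
Majorana fermions and real scalars count one half, and different species add. For $t<0$, $\Pi$ is positive and increases with $|t|$. It grows as $b\ln(-t/m^2)$, where
\begin{equation}
b=\frac{\as\neff}{6\pi}
\end{equation}
and $\neff$ is $2T_X$ per Dirac fermion and $T_X/2$ per complex scalar. For fermions $\Pi=b\,h(-t/m^2)$, with $\beta=\sqrt{1+4/\tau}$ and
\begin{equation}
h(\tau)=-\frac53+\frac4\tau+\Big(1-\frac2\tau\Big)\beta\ln\frac{\beta+1}{\beta-1}.
\label{eq:h}
\end{equation}

We write $\M_0$ for a tree amplitude and $\M_1$ for its $X$-loop correction. The relative change of a partonic rate is $\delta=2\,{\rm Re}\sum\M_0^*\M_1/\sum|\M_0|^2$, with sums over colors and helicities. The estimate to be tested is~\cite{BGNSS}
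\begin{equation}
\frac{\delta R_{32}}{R_{32}}\bigg|_{\rm running}=bL,\qquad L=\ln\frac{p_T^2}{m^2}>0 .
\label{eq:naive}
\end{equation}

\section{$R_{32}$ in the presence of new colored loops}
\label{sec:np}

We first compute the hard scattering with its full mass dependence. We then extract the logarithm in all channels, and compare it with the running of $\as$ and of the PDFs.

\subsection{Corrections to the hard scattering}

Consider three gluons with incoming momenta $k_i$ and vectors $e_i$, where $e_i\cdot k_i=0$, $k_1^2=t_1$, $k_2^2=t_2$ and $k_3^2=0$. Define $a_1=e_1\cdot k_2$ and $E_1=a_1\,e_2\cdot e_3$, and their cyclic permutations. The color-stripped tree vertex is $V_0=2(E_1+E_2+E_3)$. With $\Pi_i=\Pi(t_i)$, we show in Appendix~\ref{app} that the loop adds
\begin{align}
V_1&=-\overline\Pi\,V_0+U,\qquad
\overline\Pi=\frac{t_1\Pi_1-t_2\Pi_2}{t_1-t_2},\label{eq:V1}\\
U&=\mu(E_1+E_2)\nonumber\\
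&\quad+\nu\big[(t_1-t_2)(E_1-E_2)+4a_1a_2a_3\big].\nonumber
\end{align}
For a complex scalar, with $t_y=yt_1+(1-y)t_2$,
\begin{align}
\mu&=\int_0^1\!\dd y\;t_y\,\Pi_S'(t_y),\nonumber\\
\nu&=-c\int_0^1\!\dd y\int_0^1\!\dd x\,\frac{y(1-y)\,w(1-2w)}{m^2-wt_y}.
\label{eq:munu}
\end{align}
For a Dirac fermion both are multiplied by $-2$. If $t_1,t_2<0$, the integrands give for every mass
\begin{equation}
|\mu|\le b,\quad |\nu|\le\frac{b}{3\min|t_i|},\quad
|\Pi_1-\Pi_2|\le b\Big|\ln\frac{t_1}{t_2}\Big|.
\label{eq:uniform}
\end{equation}

\emph{Two jets.} For distinct quarks only the propagator changes. For $qg\to qg$ only the three-gluon diagram changes, and it has $t_2=0$. The first term of $V_1$ then cancels the propagator correction. Moreover $\mu=\nu t_1$ at $t_2=0$ (Appendix~\ref{app}), so that what remains is
\begin{equation}
U=4\nu a_1\phi_{23},\quad
\phi_{ij}=k_i\!\cdot\! k_j\;e_i\!\cdot\! e_j-e_i\!\cdot\! k_j\;e_j\!\cdot\! k_i .
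\label{eq:flip}
\end{equation}
The factor $\phi_{23}$ is the contraction of two field strengths. It vanishes unless the two gluons have equal incoming helicities, and in that case the tree vanishes. Hence, for any mass,
\begin{equation}
\delta(qq'\to qq')=2\Pi(t),\qquad \delta(qg\to qg)=0 .
\label{eq:two}
\end{equation}

\emph{Three jets.} Take all momenta outgoing. Let $(1,2)$ and $(3,4)$ be two quark lines and $5$ the gluon, and set
\begin{gather}
t_1=s_{12},\qquad t_2=s_{34},\qquad \omega_i=s_{i5},\nonumber\\
\Omega=\omega_1+\omega_2=-\omega_3-\omega_4=t_2-t_1,
\end{gather}
where $s_{ij}=\ab{ij}[ji]$. We choose the helicities $1^-2^+3^-4^+5^+$; the others follow from $1\leftrightarrow2$, $3\leftrightarrow4$ and parity. With a reference spinor $\eta$, the eikonal factors are $z_i=\ab{\eta i}/(\ab{\eta5}\ab{i5})\propto\varepsilon\cdot p_i/p_5\cdot p_i$. They satisfy
\begin{equation}
z_{ij}\equiv z_i-z_j=\frac{\ab{ij}}{\ab{i5}\ab{5j}},\qquad
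|z_{ij}|^2=\frac{s_{ij}}{\omega_i\omega_j}.
\end{equation}
In the gauge $\varepsilon\cdot(p_1+p_2)=0$ one has $\omega_1z_1+\omega_2z_2=\omega_3z_3+\omega_4z_4=0$, that is
\begin{align}
\Omega z_1&=\omega_2z_{12},&\Omega z_2&=-\omega_1z_{12},\nonumber\\
\Omega z_3&=-\omega_4z_{34},&\Omega z_4&=\omega_3z_{34}.
\label{eq:gauge}
\end{align}
Let $\T_i$ be the color charges acting on the Born color factor, and $\T_0=\T_1+\T_2=-\T_3-\T_4$. Up to a constant, the tree amplitude is~\cite{MP}
\begin{gather}
\M_0=H(\J_A+\J_B),\qquad H=\frac{\ab{13}^2}{\ab{12}\ab{34}},\nonumber\\
\J_A=\T_1z_1+\T_2z_2,\qquad \J_B=\T_3z_3+\T_4z_4 .
\label{eq:M0}
\end{gather}

We need its separate diagrams. Emission from the line $(1,2)$ gives
\begin{equation}
A_1=\frac{\ab{13}}{t_2}\Big([24]\,\J_A+\frac{[54]}{\ab{25}}\,\T_2\Big).
\end{equation}
Rescale the spinors so that $\ab{i5}=1$, which multiplies all diagrams by a common factor. Then $\ab{ij}=-z_{ij}$, $[34]=t_2/z_{34}$ and $[54]=\omega_4=-\Omega z_3/z_{34}$. Momentum conservation, $\sum_i\ab{1i}[i4]=0$, gives $[24]=-(t_2z_{13}+\Omega z_3)/(z_{12}z_{34})$. With $\zeta=z_1z_3/z_{13}$ we find
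\begin{gather}
A_1=H\Big(\J_A+\frac{\Omega\zeta}{t_2}\T_0\Big),\quad
A_2=H\Big(\J_B-\frac{\Omega\zeta}{t_1}\T_0\Big),\nonumber\\
A_3=H\,\frac{\Omega^2\zeta}{t_1t_2}\,\T_0 .
\end{gather}
Here $A_2$ follows by exchanging the lines, and the three-gluon diagram is $A_3=\M_0-A_1-A_2$.

Both quark currents in $A_3$ are conserved, so eq.~\eqref{eq:V1} applies and
\begin{equation}
\M_1=\Pi_2A_1+\Pi_1A_2+\Big(\Pi_1+\Pi_2-\overline\Pi+\frac{U}{V_0}\Big)A_3 .
\end{equation}
Since $\Pi_1+\Pi_2-\overline\Pi=(t_2\Pi_1-t_1\Pi_2)/\Omega$, all terms of the form $\Pi_i\zeta\T_0$ cancel. To evaluate $U/V_0$, note that $a_3=0$ in our gauge. The ratio $\langle1|\slashed\varepsilon|j]/\langle1|\slashed p_5|j]$ does not depend on $j$, so $e_1\cdot\varepsilon/e_1\cdot p_5=p_1\cdot\varepsilon/p_1\cdot p_5$, and likewise for $e_2$ and $p_3$. Therefore $E_1:E_2:E_3=-z_3:z_1:0$, and
\begin{align}
\M_1&=H\big(\Pi_2\,\J_A+\Pi_1\,\J_B+\rho_{13}\,\T_0\big),\label{eq:M1}\\
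\rho_{ij}&=\frac{\Omega^2z_iz_j}{2t_1t_2\,z_{ij}}\Big(\mu+\nu\,\Omega\,\frac{z_i+z_j}{z_{ij}}\Big).\nonumber
\end{align}
This is the complete correction. It holds in all crossed channels. For identical flavors one subtracts the same expression with the two quarks exchanged.

For distinct flavors the interference is also compact. From eq.~\eqref{eq:gauge}, $z_1z_2^*=-t_1/\Omega^2$. Together with $\T_1\cdot\T_2=1/6$ this gives $|\J_A|^2=\frac43|z_{12}|^2-3t_1/\Omega^2$, and similarly for $\J_B$. Also $\T_0\cdot(\J_A+\J_B)=\frac32Z$, with $Z=z_1+z_2-z_3-z_4$. The configuration in which $i$ and $j$ have negative helicity has weight $|H|^2\propto s_{ij}^2$. Hence
\begin{widetext}
\begin{equation}
\delta_3=\Pi_1+\Pi_2+\frac1W\left\{(\Pi_2-\Pi_1)\left[\frac43\big(|z_{12}|^2-|z_{34}|^2\big)+\frac3\Omega\right]
+3\,{\rm Re}\left[Z^*\,\frac{\sum s_{ij}^2\,\rho_{ij}}{\sum s_{ij}^2}\right]\right\},
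\label{eq:delta3}
\end{equation}
\end{widetext}
where the sums run over $i=1,2$ and $j=3,4$, and
\begin{equation}
W=-\sum_{i<j}\T_i\cdot\T_j\,|z_{ij}|^2 .
\label{eq:W}
\end{equation}
Between different lines, $-\T_i\cdot\T_j$ is $1/3$ for two outgoing quarks or two outgoing antiquarks, and $7/6$ otherwise. Above threshold, $\Pi$, $\mu$ and $\nu$ in eq.~\eqref{eq:delta3} stand for their real parts.

For $qq'\to qq'g$, eq.~\eqref{eq:uniform} bounds the braces independently of $m$. The rate is of order $\as^3$, but it contains only two vacuum polarizations, exactly as the 2-jet rate does. Their scales are the momentum transfers to the two quarks.

\emph{A soft third jet.} Let a gluon of momentum $k$ become soft, in any channel, at fixed $m$ and away from the thresholds $s_{ij}=4m^2$. The massive loops are regular in this limit, so poles in $k$ come only from emission off external legs. Emission off a quark is uncorrected. Emission off a gluon is corrected by eq.~\eqref{eq:flip}, which vanishes with $k$. At leading power the soft current therefore keeps its tree form (see~\cite{BCM} for the general one-loop current with masses):
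\begin{equation}
\M^{(5)}_{0,1}\to\Big(\sum_i\T_iz_i\Big)\M^{(4)}_{0,1}.
\label{eq:soft}
\end{equation}

\subsection{The logarithm of the running coupling}

Consider now any channel with well separated jets, and let $m\ll p_T$. We use dimensional regularization with scale $p_T$. Self-energies on external gluons cancel against their counterterms.

The remaining unrenormalized diagrams have no mass singularity. One could arise only when two adjacent loop propagators become collinear to an on-shell gluon, or when the propagator between two on-shell gluons becomes soft. These regions are at most logarithmic, and the numerator vanishes in them because the gluons are transverse.

All dependence on $\ln m$ therefore comes from the counterterm. This differs from the $\overline{\rm MS}$ counterterm by $-bL$ times the Yang--Mills Lagrangian, which multiplies each internal gluon propagator by $1+bL$ and each pure gluon vertex by $1-bL$.

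Take a tree diagram with $I$ gluon propagators, $V$ pure gluon vertices and $n_q$ external quarks and antiquarks. Shrinking each quark line to a point leaves a tree graph with $V+n_q/2$ vertices and $I$ edges. Thus $I-V=n_q/2-1$ for every diagram, and
\begin{equation}
\delta=(n_q-2)\,bL+O(b),
\label{eq:count}
\end{equation}
whatever the number of gluons. This is a special case of the mass logarithms of~\cite{CDT}, and it agrees with eqs.~\eqref{eq:two} and~\eqref{eq:delta3}. Averaging over the leading-order 3- and 2-jet samples gives
\begin{equation}
\frac{\delta R_{32}}{R_{32}}=\kappa\,bL+O(b),\qquad
\kappa=\ab{n_q}_3-\ab{n_q}_2 ,
\label{eq:kappa}
\end{equation}
where the remainder stays finite as $m\to0$ at fixed cuts. With energy weights in the first average, the same formula holds for the correlations used in~\cite{LN}.

\subsection{Parton distributions and outgoing gluons}

To compare with eq.~\eqref{eq:naive}, treat $X$ as an active flavor. An $n$-parton rate then gains $(n-2)bL$ from the coupling. Each incoming gluon contributes $-bL$, the depletion of the gluon PDF found in~\cite{BGNSS}. Each outgoing gluon also contributes $-bL$, since it would turn into a collinear $X\bar X$ pair with probability $bL$. The sum of the three is eq.~\eqref{eq:count}. The last contribution is absent from~\cite{BGNSS,LN}. An additional gluon jet brings one power of $\as$ and one outgoing gluon, and the two logarithms cancel.

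It was found in~\cite{BGNSS} that, with the CMS cuts, the initial states $qq$ and $qg$ dominate and have the same shares in the two samples. Given these two findings, only $qg\to qq\bar q$ (with any flavors) changes $\ab{n_q}$, and
\begin{equation}
\kappa=2f_{\rm pair},
\end{equation}
where $f_{\rm pair}$ is the share of this process among 3-jet events. Gluon radiation contributes nothing. The share $f_{\rm pair}$ vanishes when the $qq$ state dominates. It also vanishes when the third jet is soft, because soft quarks are power suppressed relative to soft gluons.

Suppose instead that $X$ is visible, and that a pair inside a jet cone is counted as that jet. To logarithmic accuracy, a gluon jet of transverse momentum $p_{Tg}$ regains $b\ln(R^2p_{Tg}^2/m^2)$, provided $Rp_{Tg}\gg m$. The relevant scale is then that of the radiated jet, in line with~\cite{GM}. At the CMS threshold it is only 105~GeV. Pairs produced at wide angle form a direct signal, which depends on the decay.

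\section{Bounds on the new physics effect}
\label{sec:bounds}

\subsection{A bound valid for all masses and PDFs}

Let the two leading jets be at $y=0$, and let the third jet be soft. Its angular acceptance is arbitrary, provided it avoids the beams and the leading jets and is symmetric under $y\to-y$ and under a rotation by $\pi$ about the beam. We keep the initial states $qq$, with any flavors, and $qg$. We claim that, at leading power in the third-jet momentum,
\begin{equation}
-0.36\,\Pi(-2p_T^2)\le\frac{\delta R_{32}}{R_{32}}\le0
\label{eq:bound}
\end{equation}
for any non-negative PDFs and any spectrum of new scalars and fermions.

Here $t=u=-2p_T^2$, so $\M^{(4)}_1=\Pi(t)\M^{(4)}_0$ for $qq$, even for identical quarks. By eq.~\eqref{eq:soft} the 2- and 3-jet rates both change by $2\Pi(t)$. For $qg$ neither changes, because soft emission preserves the helicities of the hard gluons. Let $f$ be the $qq$ share of the 2-jet rate, and $r$ the ratio of the emission probabilities in $qg$ and $qq$ events. Then
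\begin{equation}
\frac{\delta R_{32}}{R_{32}}=-2\,\Pi(-2p_T^2)\Big[f-\frac{f}{f+r(1-f)}\Big].
\label{eq:shift}
\end{equation}

It remains to bound $r$. Label the incoming partons $a,a'$ and the outgoing ones $d,d'$. By the symmetry of the acceptance, the four initial-final terms $|z_{ij}|^2$ have a common integral $Y$. Write $\xi Y$ for the integral of $|z_{aa'}|^2+|z_{dd'}|^2$. The sum of the four initial-final terms exceeds the sum of these two by $|z_a+z_{a'}-z_d-z_{d'}|^2$, so $0\le\xi\le4$. By color conservation, the integral of eq.~\eqref{eq:W} is
\begin{equation}
Y\Big[C_s+\frac\xi2\,(C_a+C_{a'}-C_s)\Big].
\label{eq:Wint}
\end{equation}
Here $C_a$ and $C_{a'}$ are the Casimirs of the incoming partons, and $C_s$ is the mean of $(\T_a+\T_{a'})^2$ in the Born process.

For distinct quarks, the color factor has eigenvalues $1/3$ on the $\mathbf 6$ and $-2/3$ on the $\bar{\mathbf 3}$. These states have weights $1:2$ and Casimirs $10/3$ and $4/3$, so $C_s=2$.

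For identical quarks of equal helicity, the $t$- and $u$-channel terms project on the $\mathbf 6$. For opposite helicities they do not interfere and $C_s=2$. The two cases have weights $8:3$, so $C_s=98/33$.

For $qg$, the two color orderings enter in the ratio $u:s=-1:2$. Their eigenvalues on $(\mathbf 3,\bar{\mathbf 6},\mathbf{15})$ are $(\frac43,0,0)$ and $(-\frac16,-\frac12,\frac12)$. The weights are then $25:18:45$ and the Casimirs $(\frac43,\frac{10}3,\frac{16}3)$, so $C_s=125/33$.

In units of $Y/33$, eq.~\eqref{eq:Wint} equals
\begin{equation}
66+11\xi,\qquad 98-5\xi,\qquad 125+9\xi
\end{equation}
in the three cases. Hence $1<r\le161/78$ for any flavor mixture. The bracket in eq.~\eqref{eq:shift} is therefore non-negative, and its maximum over $f$ is $(\sqrt r-1)/(\sqrt r+1)<0.18$. This proves eq.~\eqref{eq:bound}.

The sign has a simple origin. The loops enhance quark-quark scattering relative to quark-gluon scattering, and quarks radiate less than gluons.

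\subsection{A ratio that measures the vacuum polarization}

The shifts~\eqref{eq:kappa} and~\eqref{eq:shift} depend on the quark content of the samples. This dependence can be removed by taking the jets far apart in rapidity. Such 3-jet events have been proposed as tests of high-energy resummation~\cite{Caporale}. We work at leading power in this multi-Regge limit.

Let the outer jets have transverse momenta $\mathsf q_1$ and $-\mathsf q_2$, written as complex numbers of moduli $q_1,q_2$ and relative phase $\varphi$. The central gluon has $\mathsf k=\mathsf q_1-\mathsf q_2$, of modulus $k_T$. Then $t_i=-q_i^2$ and $|\Omega|\ll|\omega_i|$, so eq.~\eqref{eq:gauge} gives $z_2\to z_1$ and $z_4\to z_3$. Furthermore $|\Omega z_1|=q_1$, $|\Omega z_3|=q_2$ and $|z_{13}|=1/k_T$. Up to a common phase and a conjugation, which drop out of $\delta_3$, these lengths fix
\begin{equation}
\Omega z_1=\mathsf q_1\mathsf k^*/k_T,\qquad
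\Omega z_3=-\mathsf q_2^*\mathsf k/k_T .
\end{equation}
Now $W=3/k_T^2$, and eq.~\eqref{eq:delta3} becomes $\delta_3=\Pi_1+\Pi_2+\Delta$, with
\begin{align}
\frac{\Delta}{k_T^2}={}&-\frac{\Pi_1-\Pi_2}{q_1^2-q_2^2}
-\frac{\mu+\nu(q_1^2+q_2^2)}{q_1q_2}\cos\varphi\nonumber\\
&+2\nu\cos2\varphi .
\label{eq:Delta}
\end{align}
As a check of eq.~\eqref{eq:M1}, for a light Dirac fermion this agrees with the $m\to0$ limit of the emission vertex in eqs.~(31) and~(36) of~\cite{FFQ}, with their renormalization scale set to $m$.

For incoming gluons we use the factorization established in~\cite{FFQ}. A massive fermion loop corrects two impact factors and the central emission vertex. Each impact factor depends only on its own parton and momentum transfer, and is the same for two and three jets. The central vertex is the same for $qq$, $qg$ and $gg$ scattering. The representation of the loop enters that derivation only through $T_X$. For new fermions, $\Delta$ is thus common to all channels, and
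\begin{align}
\Sigma_2&\equiv\frac{\dd\sigma_2}{\dd x_1\dd x_2\,\dd q^2}
=K\,\frac{F(x_1,q)F(x_2,q)}{q^4},\\
\Sigma_3&\equiv\frac{\dd\sigma_3}{\dd x_1\dd x_2\,\dd q_1^2\dd q_2^2\,\dd y}\nonumber\\
&=K\,\frac{F(x_1,q_1)F(x_2,q_2)}{q_1^2q_2^2}\,
\frac{3\as}{\pi}\int_0^{2\pi}\!\frac{\dd\varphi}{2\pi}\,\frac{1+\Delta}{k_T^2}.
\end{align}
Here $K$ is a constant, $y$ is the rapidity of the central jet, and $F$ is the sum of the PDFs weighted by the squared impact factors. The momentum fractions $x_i$ are fixed by the outer jets. We take $|q_1-q_2|$ above the jet threshold, so that the central jet is accepted for all $\varphi$.

Define, at a common value $x_1=x_2$,
\begin{equation}
\widetilde R_{32}=\frac{\Sigma_3(q_1,q_2)}{\sqrt{\Sigma_2(q_1)\,\Sigma_2(q_2)}}.
\end{equation}
The factors $F$ cancel. The average of $1/k_T^2$ over $\varphi$ is $1/|q_1^2-q_2^2|$, and the terms of eq.~\eqref{eq:Delta} containing $\mu$ and $\nu$ average to zero. For $q_1>q_2$ we obtain
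\begin{equation}
\frac{\delta\widetilde R_{32}}{\widetilde R_{32}}
=-\big[\Pi(-q_1^2)-\Pi(-q_2^2)\big].
\label{eq:Rtilde}
\end{equation}

This relation is exact in the mass and involves only measured scales. It depends on the representation only through $\neff$. For $q_2\ll m\ll q_1$ it has the full logarithmic strength of eq.~\eqref{eq:naive}, with the opposite sign. All species contribute with the same sign, so they cannot hide one another. A measurement that excludes a relative deficit larger than $\epsilon$ gives
\begin{equation}
\neff<\frac{6\pi\epsilon}{\as\,\big[h(q_1^2/m^2)-h(q_2^2/m^2)\big]}.
\label{eq:limit}
\end{equation}
Applying this to data requires the SM prediction at higher orders, as well as the corrections for finite rapidity separation. The large separation also restricts the accessible range of $q_1$. We have not estimated the resulting reach.

\section{Conclusions}
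\label{sec:concl}

Loops of new colored particles do not rescale $R_{32}$ as they rescale $\as(p_T)$. The logarithm counts external quarks rather than powers of the coupling, and an additional gluon jet leaves it unchanged. In the soft configuration of Section~\ref{sec:bounds} the shift is negative for every mass. Table~\ref{tab} compares its allowed range with the running-coupling estimate at the mass limits of~\cite{BGNSS}. The limits of~\cite{BGNSS,LN} therefore do not follow from virtual effects in the way assumed there.

\begin{table}[t]
\centering
\begin{tabular}{c|c|c|c|c}
state & $\neff$ & $m$ [GeV] & eq.~\eqref{eq:naive} & eq.~\eqref{eq:bound}\\
\hline
Gluino & 3 & 280 & $+3.7\%$ & $-0.9\%$ to $0$\\
Dirac sextet & 5 & 410 & $+4.1\%$ & $-1.0\%$ to $0$\\
Dirac decuplet & 15 & 620 & $+5.9\%$ & $-1.7\%$ to $0$
\end{tabular}
\caption{The shift $\delta R_{32}/R_{32}$ at $p_T=896$~GeV for $\as=0.1$. The last column uses eq.~\eqref{eq:h}. It refers to central dijets with a soft third jet in the $qq$ and $qg$ channels, not to the full CMS selection.}
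\label{tab}
\end{table}

The idea of a decay-independent search with jet ratios survives in eqs.~\eqref{eq:Rtilde} and~\eqref{eq:limit}, where the scales and the threshold behavior are derived and the PDFs cancel. A reanalysis of the inclusive CMS measurement can use eq.~\eqref{eq:M1} for the four-quark channels. It would also need the channels with three or five gluons at finite mass and general kinematics, which we have treated only in the limits described above.

\appendix
\section{The three-gluon vertex with new colored matter}
\label{app}

General off-shell results are given in~\cite{DOS,BB}. We derive here the form~\eqref{eq:V1}.

Let $x_i$ be the Feynman parameter of the propagator opposite to gluon $i$. Set $x_3=x$, $x_2=(1-x)y$ and $x_1=(1-x)(1-y)$. The measure is $\int_\triangle=\int\dd x\,\dd y\,(1-x)$, and the denominator is
\begin{equation}
D=m^2-x_3(x_2t_1+x_1t_2)=m^2-wt_y .
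\end{equation}
By the symmetry $x\leftrightarrow1-x$, a factor $(1-x)^2$ multiplying a function of $w$ may be replaced by $(1-2w)/2$. Note also that $\overline\Pi=\int_0^1\dd y\,(t\Pi)'|_{t=t_y}$.

\emph{Scalars.} Only the triangle has an antisymmetric color part, and the symmetric part cancels between the two orientations of the loop. After the shift to the loop momentum $l$, vertex $i$ reads $2(e_i\cdot l-x_ia_i)$. Integrating over $l$ and subtracting at zero momentum gives
\begin{equation}
V_1^S=-4c\int_\triangle\Big[\ln\frac D{m^2}\sum_ix_iE_i
+\frac{2x_1x_2x_3}{D}\,a_1a_2a_3\Big].
\label{eq:VS}
\end{equation}
The last term is $4\nu a_1a_2a_3$. The coefficients $g_i$ of $E_i$ are
\begin{align}
g_1&=-2c\int\dd x\,\dd y\,(1-2w)(1-y)\,\ell(t_y),\nonumber\\
g_2&=-2c\int\dd x\,\dd y\,(1-2w)\,y\,\ell(t_y),\nonumber\\
g_3&=-4c\int\dd x\,\dd y\;w\,\ell(t_y).
\end{align}
Since $1-6w=\partial_x[w(1-2x)]$, integration by parts gives $t\Pi_S'=-c\int\dd x\,(1-6w)\ell$. Hence $(t\Pi_S)'=2c\int\dd x\,w\ell$, and
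\begin{equation}
g_3=-2\overline\Pi_S,\qquad \tfrac12(g_1+g_2)-g_3=\mu .
\end{equation}
Integration by parts in $y$, with $1-2y=\partial_y[y(1-y)]$, gives $g_1-g_2=2\nu(t_1-t_2)$. This proves eq.~\eqref{eq:V1} for scalars. At $t_2=0$, $D$ is symmetric in $x_2$ and $x_3$. Then $g_2=g_3$, which is the relation $\mu=\nu t_1$.

\emph{Fermions.} We square the Dirac operator~\cite{Morgan}. The loop becomes $-2$ times a scalar loop with a normalized trace $\frac14{\rm tr}$, in which each one-gluon vertex gains a spin term $\sigma_i=\slashed k_i\slashed e_i$. The spin terms contribute $P=\Pi_F+2\Pi_S=2c\int\dd x\,\ell$ to the two-point function. It suffices to show that they contribute $-\overline P\,V_0$ to the vertex.

For $(i,j,n)$ a cyclic permutation of $(1,2,3)$,
\begin{gather}
\tfrac14{\rm tr}\,\sigma_j\sigma_n=-\phi_{jn},\quad
a_i\phi_{jn}=k_j\!\cdot\! k_n\,E_i+a_1a_2a_3,\nonumber\\
\tfrac14{\rm tr}\,\sigma_3\sigma_2\sigma_1=-2a_1a_2a_3-\sum_ik_i^2E_i .
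\end{gather}
Because $\sum x_i=1$, the terms $a_1a_2a_3$ cancel in the triangle, whose spin numerator is $\sum_i(2x_i\,k_j\cdot k_n-k_i^2)E_i$. In the normalization of eq.~\eqref{eq:VS}, it is to be integrated with $-2c\int_\triangle1/D$. The bubble joining $\sigma_i$ to the commutator term of the field strength adds $-P(k_i^2)(E_j+E_n)$. The total coefficient of $E_i$ is thus
\begin{equation}
\gamma_i=-P(k_j^2)-P(k_n^2)+2c\int_\triangle\frac{k_i^2-2x_i\,k_j\cdot k_n}{D}.
\end{equation}
We use the identities
\begin{align}
2c\int_\triangle\frac{x_3}{D}&=-\frac{P_1-P_2}{t_1-t_2},\nonumber\\
(tP)'&=-c\,t\int_0^1\!\dd x\,\frac{1-2w}{m^2-wt}.
\end{align}
The second follows by integrating $P$ by parts in $x$. For $i=3$ the numerator is $x_3(t_1+t_2)$, and the first identity gives $\gamma_3=-2\overline P$. For $i=1$ the numerator is $x_3t_1+(1-x_3)t_y$. Its first term combines with $-P_2$ to give $-\overline P$, and its second term gives $-\overline P$ by the second identity. The case $i=2$ is symmetric. All three coefficients equal $-2\overline P$, as required.

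\end{document}
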